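\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\let\eps\varepsilon \let\rho\varrho \let\subset\subseteq
\def\le{\leqslant}\def\ge{\geqslant}
\def\Ex{\mathbb{E}}\def\Q{\mathbb{Q}}\def\cH{\mathcal{H}}\def\cD{\mathcal{D}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\ex}{ex}\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\KL}{KL}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Law}{Law}\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cut}[1]{\|#1\|_{\square}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Chromatic thresholds and Tur\'an densities of random graphs in the critical window}
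\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a strictly $2$-balanced graph with $k$ edges that contains a cycle, and let $p=cn^{-1/m_2(H)}$, so that an edge of $G(n,p)$ lies on average in a constant number $d$ of copies of $H$. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris asked for the chromatic threshold $\delta_\chi(H,p)$ at this density, and how the extremal graph changes from random-like to Tur\'an-like as $c$ grows.

We prove that if $H$ satisfies Sidorenko's inequality, then for every $c>0$ both $\delta_\chi(H,p)$ and the relative Tur\'an density of $G(n,p)$ equal the independence ratio of the random $k$-uniform hypergraph of average degree $d$. This covers all even cycles and complete bipartite graphs. The same ratio is a lower bound for every $H$ as above. For long odd cycles we locate the transition from quasirandom to bipartite extremal graphs.
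\end{abstract}

\maketitle

\section{Introduction}

The transfer of extremal theorems to the random graph $G(n,p)$ is one of the main themes of probabilistic combinatorics. Write $\ex(\Gamma,H)$ for the largest number of edges in an $H$-free subgraph of $\Gamma$, and let $m_2(H)$ be the largest value of $\frac{e(J)-1}{v(J)-2}$ over subgraphs $J\subset H$ with at least three vertices. If $p\ll n^{-1/m_2(H)}$, then an $H$-free subgraph of $G(n,p)$ can keep almost every edge. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} proved that if $p\gg n^{-1/m_2(H)}$, then the largest proportion that can be kept is $\pi(H)+o(1)$, where $\pi(H)=1-1/(\chi(H)-1)$. Between these ranges lies the \emph{critical window} $p=\Theta(n^{-1/m_2(H)})$.

We study this window both for $\ex(G(n,p),H)$ and for the following minimum degree parameter of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM13,ABGKM}.

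\begin{defn}
The \emph{chromatic threshold} $\delta_\chi(H,p)$ is the infimum of those $\delta>0$ for which there is a constant $C$ such that, with high probability, all $H$-free spanning subgraphs of $G(n,p)$ with minimum degree at least $\delta pn$ are $C$-colourable.
\end{defn}

It was shown in~\cite{ABGKM} that $\delta_\chi(H,p)=1$ below the window (for $p\gg \log n/n$), and the threshold was found in many cases above it. That paper ends by asking for the value of $\delta_\chi(H,cn^{-1/m_2(H)})$, and for a description of how the extremal graph changes as $c$ increases~\cite[Problem~6.4]{ABGKM}.

A related problem in the window was solved recently. Following~\cite{JPPS1}, Kwan and Pham~\cite{KP} and Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS2} obtained variational formulas for the probability that $G(n,p)$ is $H$-free. Those results concern a rare event, whereas we optimise inside a typical sample. For the latter problem there are bounds for triangles~\cite{BDZ,KaP}, and the order of magnitude is known for even cycles~\cite{KKS}. As far as we know, there was no graph $H$ containing a cycle for which $\ex(G(n,p),H)/pn^2$ was even known to converge throughout the window.

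From now on $H$ contains a cycle and is \emph{strictly $2$-balanced}, meaning that only $J=H$ attains the maximum defining $m_2(H)$. We fix $c>0$ and set
\begin{equation}\label{eq:par}
k=e(H),\qquad p=cn^{-1/m_2(H)},\qquad d=\frac{2k\,c^{k-1}}{|\Aut(H)|},\qquad N=\Big\lfloor p\binom n2\Big\rfloor .
\end{equation}
Thus an edge of $G(n,p)$ lies on average in $d+o(1)$ copies of $H$. Let $\cH=\cH_k(N,d)$ be the random hypergraph on $[N]$ in which the $k$-sets have independent Poisson multiplicities of mean $d(k-1)!/N^{k-1}$. Its \emph{independence ratio} is
\[
\alpha_k(d)=\lim_{N\to\infty}\Ex[\alpha(\cH)]/N,
\]
where an independent set is one containing no hyperedge (the limit exists by Lemma~\ref{lem:limit}). Writing $t(H,U)$ for the homomorphism density of $H$ in a graphon $U$, put
\[
\Delta(H)=\sup_{0\le U\le1}\big(t(K_2,U)^k-t(H,U)\big).
\]
We say that $H$ \emph{satisfies Sidorenko's inequality} if $\Delta(H)=0$. Even cycles and complete bipartite graphs are examples~\cite{Sid}. For such graphs we cover the whole window.

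\begin{theorem}\label{thm:sid}
If $H$ satisfies Sidorenko's inequality, then for every $c>0$ we have
\[
\delta_\chi(H,p)=\alpha_k(d),
\]
and $\ex(G(n,p),H)=(\alpha_k(d)+o(1))N$ with high probability.
\end{theorem}

So the answer depends on $H$ only through $k$ and $d$. For instance,
\[
\delta_\chi(C_6,cn^{-4/5})=\delta_\chi(K_{2,3},cn^{-3/5})=\alpha_6(c^5).
\]
We do not give a closed form for $\alpha_k(d)$; the theorem says that the two optimisation problems have the same value.

The harder half of Theorem~\ref{thm:sid} is the lower bound, and it holds for every $H$, including cliques and odd cycles. Call a graph $G$ on $[n]$ \emph{$(\eps,x)$-uniform} if $e_G(S,T)=xp|S||T|\pm\eps pn^2$ for all $S,T\subset[n]$.

\begin{theorem}\label{thm:all}
For every $H$ and $c$ as in~\eqref{eq:par}, with high probability $G(n,p)$ has an $H$-free subgraph that is $(o(1),\alpha_k(d))$-uniform. Moreover,
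\[
\alpha_k(d)\le\delta_\chi(H,p)\le\alpha_k(d)+\frac dk\,\Delta(H),
\]
and with high probability $\ex(G(n,p),H)/N$ obeys the same bounds up to $o(1)$.
\end{theorem}

For odd $k$ we have $\Delta(C_k)\le2^{-k}$, by~\eqref{eq:spec} below. The two bounds are therefore very close for long odd cycles until $d$ approaches $2^k$. A little later the extremal graph changes abruptly.

\begin{theorem}\label{thm:odd}
For every positive $r\ne1$ and every $\eps>0$ there are $\gamma>0$ and $k_0$ such that the following holds for odd $k\ge k_0$. Let $H=C_k$ and $d=c^{k-1}=r\,k2^k\log2$, and put $\delta_{k,r}=\frac12\max\{1,1/r\}^{1/k}$. Then
\[
|\delta_\chi(C_k,p)-\delta_{k,r}|\le\eps/k .
\]
With high probability $G(n,p)$ has $C_k$-free subgraphs with at least $(\delta_{k,r}-\gamma/k)N$ edges, and each of them
\begin{enumerate}[label=$(\alph*)$]
\item is $(\eps,\frac12)$-uniform, if $r<1$;
\item can be made bipartite by deleting $\eps N$ edges, if $r>1$.
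\end{enumerate}
\end{theorem}

We stress that for a fixed non-bipartite $H$ we do not find the exact value throughout the window; see Section~\ref{sec:open}.

The copies of $H$ in $G(n,p)$ form a hypergraph that looks locally like $\cH$. This does not determine its independence number: for odd cycles and large $d$ the two values differ. Our lower bound instead takes a maximum independent set of $\cH$, about which we know nothing, and moves it into $G(n,p)$ in small batches while keeping the resulting graph close to random in relative entropy. This is a form of quiet planting~\cite{KZ}. It uses pinning~\cite{Mon,CKPZ}, a boosting argument in the style of~\cite{TTV}, and Marton's transportation inequality~\cite{Mar}. The upper bound uses the interpolation method~\cite{GT,FL,BGT}.

\subsection*{Organisation of the paper}
In Section~\ref{sec:links} we show that a random pair of vertices completes a Poisson number of copies of $H$ in any subgraph of $G(n,p)$. In Section~\ref{sec:deduce} we deduce Theorems~\ref{thm:sid} and~\ref{thm:all} from a lower and an upper bound, which are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}, and Section~\ref{sec:open} lists open problems. Logarithms are natural, and we ignore rounding where it is harmless.

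\section{Links in subgraphs of $G(n,p)$}\label{sec:links}

Call a quantity \emph{negligible} if it is $O(n^{-a})$ for some $a>0$. Since $m_2(H)>1$, the ratio $n/N$ is negligible. For a graph $J$ put
\[
\exc(J)=v(J)-2-\frac{e(J)-1}{m_2(H)} .
\]
Then $\exc(K_2)=\exc(H)=0$, and $\exc(J)>0$ for all proper subgraphs $J$ of $H$ with at least three vertices.

We replace $G(n,p)$ by $N$ \emph{sites} $v$, whose \emph{positions} $\xi_v$ are independent uniformly random pairs from $[n]$. With high probability only $o(N)$ positions are repeated, and the set of positions can be coupled with $G(n,p)$ so that they differ in $o(N)$ pairs. A \emph{copy} is a set of $k$ sites whose positions form a copy of $H$, and a set of sites is \emph{independent} if it contains no copy. A \emph{link} of a pair $e$ is a set of $k-1$ sites whose positions form a copy of $H$ together with $e$. We write $\ell(e)$ for the set of links of $e$ within the set of sites under consideration.

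For a function $g$ on ordered pairs of distinct vertices, $\int g$ is its average and $\cut g=\max_{S,T}|\int g\one_{S\times T}|$. Given weights $y_w$ on the sites, let
\[
g_y(e)=p^{-1}\sum_{w:\,\xi_w=e}y_w .
\]
We identify sets with their indicator vectors. A \emph{model} of a random function $g$ is a random non-negative function $U$, bounded by a constant, with $\cut{g-U}\to0$ in probability. A \emph{pool} is a collection of $KN$ sites with independent uniform positions, where $K$ is a constant; we write $\nu$ for the function $g_{\one}$ of the pool.

Let $u$ be a labelling of a set $A$ of sites by a fixed finite set $\Sigma$. The \emph{type} of a link is the multiset of its labels, and $u(\ell(e))$ is the multiset of types of the links of $e$ in $A$. Given symmetric functions $U=(U_a)_{a\in\Sigma}$, let $\Q_{U,e}$ be the law under which the types have independent Poisson multiplicities, with type $\kappa$ having mean
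\[
p^{k-1}\sum_{H'\ni e}\ \sum_{\mathbf a}\ \prod_{f\in H'-e}U_{a_f}(f).
\]
Here $H'$ runs over copies of $H$ in $K_n$, and $\mathbf a$ over labellings of $E(H'-e)$ of type $\kappa$. The aim of this section is the following proposition.

\begin{prop}\label{prop:poisson}
Let $A$ be a set of sites from a pool, let $u\colon A\to\Sigma$, and let $U_a$ be a symmetric model of $g_{u^{-1}(a)}$ for each $a\in\Sigma$. All of these may depend on the pool in any way. If $\psi$ is a fixed function growing at most polynomially in the number of links, then
\[
\big\|\psi\big(u(\ell(\cdot))\big)-\Q_{U,\cdot}\,\psi\big\|_\square\to0\qquad\text{in probability.}
\]
\end{prop}

When each $U_a$ is a constant $m(a)$, the law $\Q_{U,e}$ is within $o(1)$ of the following law $\Q_m$. The number of links is Poisson with mean $d|m|^{k-1}$, where $|m|=\sum_am(a)$, and their labels are independent with law $m/|m|$.

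We need three lemmas. The first is a standard extension count.

\begin{lemma}\label{lem:ext}
Fix $j$ and a pair $e$. The expected number of $j$-tuples of links of $e$ in a pool is $O(1)$. The expected number of those in which two different links share a vertex outside $e$ is negligible. In particular, for each $a>0$, the probability that some pair has more than $n^a$ links is negligible.
\end{lemma}

\begin{proof}
Choose the links one at a time. For each, let $J\subset H$ consist of $e$, the vertices used earlier, and the edges carried by sites used earlier. This link multiplies the expectation by $O(n^{h}p^{h'})$, where $h=v(H)-v(J)$ and $h'=k-e(J)$, and this is $O(n^{-\exc(J)})$. If two different links share a vertex outside $e$, choose them first; the second then has $\exc(J)>0$. The last statement follows from Markov's inequality with $j$ large.
\end{proof}

The second is the dense model theorem~\cite{Gow,RTTV}, whose proof is short in this setting.

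\begin{lemma}\label{lem:model}
Let $\Psi$ be a deterministic family of $\exp(o(N))$ functions with values in $[-1,1]$, and fix $K'\ge0$. With high probability, for each $g$ with $0\le g\le\nu+K'$ there is a $\tilde g$ with $0\le\tilde g\le K+K'$ and $\max_{\psi\in\Psi}|\int(g-\tilde g)\psi|=o(1)$.
\end{lemma}

\begin{proof}
Suppose that no $\tilde g$ achieves error $\eps$. By the minimax theorem, some convex combination $\psi$ of members of $\pm\Psi$ satisfies $\int g\psi>(K+K')\int\psi_++\eps$. Hence $\int(\nu-K)\psi_+>\eps$. By random sampling we can replace $\psi$ by an average of boundedly many members of $\pm\Psi$, at the cost of halving $\eps$. There are $\exp(o(N))$ such averages, and by Hoeffding's inequality each satisfies the last inequality with probability $\exp(-\Omega(N))$.
\end{proof}

Taking $\Psi$ to be the $4^n$ functions $\one_{S\times T}$ shows that models exist. For subsets of our $N$ sites they can be taken symmetric, with values in $[0,1]$.

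The third lemma is a counting lemma in the spirit of~\cite{CG,CGSS}. Given a graph $F$ with oriented edges and functions $g=(g_f)_{f\in E(F)}$, let $t(F;g)$ be the average of $\prod_fg_f$ over injections $V(F)\to[n]$. For bounded functions, the usual counting lemma~\cite[Chapter~10]{Lov} gives $|t(F;g)-t(F;g')|=O(\max_f\cut{g_f-g_f'})+o(1)$.

\begin{lemma}\label{lem:count}
Suppose that $\exc(J)>0$ for every $J\subset F$ with at least two edges. If $0\le g_f\le\nu+O(1)$ and $U_f$ is a model of $g_f$ for each $f$, then $t(F;g)-t(F;U)\to0$ in probability.
\end{lemma}

\begin{proof}
We replace the functions $g_f$ by models one at a time without changing $t(F;g)$ by more than $o(1)$, and then apply the counting lemma for bounded functions. Let $\bar\nu=\nu+K'$ bound all the current functions, where $K'\ge1$. Fix $f$, and let $\phi(e)$ be the average of $\prod_{f'\ne f}g_{f'}$ over injections taking $f$ to $e$. Thus $t(F;g)=\int g_f\phi$.

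Let $\gamma=n^{-a}$ with $a>0$ small. Independently for each $f'\ne f$ and each ordered pair $e$, let $\hat g_{f'}(e)$ be $1/\gamma p$ with probability $\gamma pg_{f'}(e)$, and $0$ otherwise. This is possible with high probability, since no position occurs more than $\log n$ times. Define $\hat\phi$ from the functions $\hat g_{f'}$; it is an unbiased estimate of $\phi$.

Expanding the squares gives sums over two copies of $F$ through $e$. Those meeting in a graph $J$ contribute $O(n^{-\exc(J)})$ to $\Ex\int\bar\nu\phi^2$. They contribute to $\Ex\int\bar\nu(\phi-\hat\phi)^2$ only if $e(J)\ge2$, and then contribute $O(\gamma^{-e(F)}n^{-\exc(J)})$. Hence
\[
\Ex\int\bar\nu\phi^2=O(1)\qquad\text{and}\qquad\Ex\int\bar\nu(\phi-\hat\phi)^2=o(1).
\]
So if $M\to\infty$, then $\int\bar\nu\,|\phi-\min\{\hat\phi,M\}|\to0$ in probability.

With high probability the functions $\hat g_{f'}$ have at most $\sqrt\gamma N$ non-zero entries, so $\hat\phi$ lies in a deterministic family of size $\exp(o(N))$. Apply Lemma~\ref{lem:model} to the functions $\min\{\hat\phi,M\}/M$ and $\one_{S\times T}$, with $M\to\infty$ slowly. This gives a model $\tilde g_f$ of $g_f$ with $\int(g_f-\tilde g_f)\phi\to0$, as required.
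\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poisson}]
Let $S\times T$ attain the cut norm. A mixed factorial moment of the multiplicities of the types, integrated over $e\in S\times T$, counts tuples of different links of $e$. By Lemma~\ref{lem:ext}, tuples whose links share a vertex outside $e$ contribute $o(1)$. The remainder is a bounded linear combination of densities $t(F;\cdot)$, where $F$ consists of several graphs $F_i$, each obtained from $H$ by deleting an edge, glued at the ends $x,y$ of the deleted edges. The conditions $x\in S$ and $y\in T$ can be absorbed into the functions on edges at $x$ and $y$.

We check that Lemma~\ref{lem:count} applies. Let $J\subset F$ have at least two edges and no isolated vertices, and let $J_1,\dots,J_s$ be its non-empty parts in the graphs $F_i$. If $x,y\in V(J)$, then
\[
\exc(J)=\sum_i\exc(J_i+xy)+1/m_2(H)>0 .
\]
Otherwise the parts share at most one vertex, and
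\[
\exc(J)\ge\sum_i\exc(J_i)+(s-1)\big(1-1/m_2(H)\big)>0,
\]
since when $s=1$ the graph $J_1$ is a proper subgraph of $H$ with at least two edges.

Thus each factorial moment is within $o(1)$ of the corresponding moment of $\int\one_{S\times T}(e)\,\Q_{U,e}$. A mixture of Poisson laws with bounded means is determined by its moments. Every subsequence has a further subsequence on which all the differences of moments tend to zero almost surely, and the method of moments gives the result there.
\end{proof}

For a single bounded symmetric function $U$, write $\lambda^U(e)=p^{k-1}\sum_{H'\ni e}\prod_{f\in H'-e}U(f)$. Once the vertices of $H'$ outside $e=xy$ are fixed, the product is a function of $x$ times a function of $y$. Together with the counting lemma for bounded functions, this gives
\begin{equation}\label{eq:lambda}
\begin{gathered}
\int U\lambda^U=d\,t(H,U)+o(1),\qquad\Big|\int g\lambda^U\Big|=O(\cut g)+o\Big(\int|g|\Big),\\
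\int(\lambda^U-\lambda^{U'})^2=O(\cut{U-U'})+o(1).
\end{gathered}
\end{equation}

\section{Proof of Theorems~\ref{thm:sid} and~\ref{thm:all}}\label{sec:deduce}

We first record that the independence ratio exists. The argument is that of Bayati, Gamarnik and Tetali~\cite{BGT}.

\begin{lemma}\label{lem:limit}
The limit $\alpha_k(d)$ exists and is positive, and $\alpha(\cH)/N\to\alpha_k(d)$ in probability.
\end{lemma}

\begin{proof}
Up to $O(1)$ hyperedges in expectation, $\cH$ consists of a Poisson number, with mean $dN/k$, of uniformly random $k$-tuples. Let $a_N$ be the expected independence number in this model. Adding a tuple lowers the independence number by one if the tuple lies in every maximum independent set, and otherwise does not change it.

Interpolate linearly between the intensities of the disjoint union of two such hypergraphs, of orders $N_1$ and $N_2$, and those of a single one of order $N=N_1+N_2$. Let $x_1,x_2,x$ be the proportions of vertices lying in every maximum independent set, in the two parts and in total. The derivative is $\frac dk\Ex[N_1x_1^k+N_2x_2^k-Nx^k]\ge0$. So $a_N$ is superadditive and $a_N/N$ converges. Isolated vertices give $\alpha_k(d)\ge e^{-d}$, and concentration follows by exposing the vertices one at a time.
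\end{proof}

The main work lies in the next two propositions.

\begin{prop}\label{prop:lower}
With high probability $G(n,p)$ has an $H$-free subgraph that is $(o(1),\alpha_k(d))$-uniform.
\end{prop}

\begin{prop}\label{prop:upper}
With high probability $\ex(G(n,p),H)\le\big(\alpha_k(d)+\frac dk\Delta(H)+o(1)\big)N$.
\end{prop}

A uniform graph may have a few vertices of low degree. To repair them we use the following lemma.

\begin{lemma}\label{lem:small}
For each $\gamma>0$ there is an $\eps>0$ such that, with high probability, every set $S$ of at most $\eps n$ vertices contains two or more vertices of at most $\gamma pn|S|$ copies of $H$ in $G(n,p)$.
\end{lemma}

\begin{proof}
By the calculation in Lemma~\ref{lem:ext}, with high probability every edge lies in at most $L=\sqrt{pn}$ copies. Fix a non-empty $S$ and put $M=\gamma pn|S|$. The expected number of copies with two vertices in $S$ is $O(p|S|^2)$, which is at most $M/4$ if $\eps$ is small. If there are more than $M$, then there are at least $(M/2)^j$ sequences of $j=\lfloor M/2kL\rfloor$ edge-disjoint ones. The expected number of such sequences is at most $(M/4)^j$. So this event has probability at most $2^{-j}\le n^{-2|S|}$, and we sum over $S$.
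\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sid} and~\ref{thm:all}]
The claims about $\ex(G(n,p),H)$ follow from the two propositions. So does the upper bound on $\delta_\chi(H,p)$, since above that minimum degree there are no $H$-free spanning subgraphs. Theorem~\ref{thm:sid} is the case $\Delta(H)=0$. It remains to prove that $\delta_\chi(H,p)\ge\alpha=\alpha_k(d)$.

Fix $C$, let $\gamma>0$ be small, and put $h=v(H)$. Let $G_0$ be given by Proposition~\ref{prop:lower}, and let $S$ be the set of vertices of degree less than $(\alpha-\gamma)pn$ in $G_0$. By uniformity $|S|=o(n)$. While some vertex outside $S$ lies in more than $4h\gamma pn$ copies of $H$ in $G(n,p)$ that meet $S$, add it to $S$. By Lemma~\ref{lem:small} this stops before $S$ has doubled in size.

By the same lemma, every non-empty subset of $S$ has a vertex lying in at most $h\gamma pn$ copies with another vertex of that subset. We can therefore order $[n]$, with $S$ first, so that each vertex lies in at most $4h\gamma pn$ copies containing an earlier vertex of $S$.

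Add to $G_0$ all edges of $G(n,p)$ meeting $S$. Every copy of $H$ so created meets $S$; delete from it an edge that avoids its first vertex. Each vertex loses at most $4h\gamma pn$ edges, so the resulting $H$-free graph $G$ has minimum degree at least $(\alpha-5h\gamma)pn$. Every set of $n/C$ vertices spans at least $(\alpha/2C^2-o(1))pn^2$ edges of $G_0$, and at most $4h\gamma pn^2$ edges were deleted. Hence $\chi(G)>C$ if $\gamma$ is small enough.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we prove Proposition~\ref{prop:lower}. Let $\sigma$ be a uniformly chosen maximum independent set of $\cH$, and regard the vertices of $\cH$ as sites. We give them positions a batch at a time, and discard each hyperedge once all its sites have been placed. The positions will be biased so that few copies lie in $\sigma$. At the same time they must look almost uniform to an observer who cannot see $\sigma$.

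There are two difficulties. The observer might detect the bias; whenever this happens we shall use his test to improve the rule for choosing positions. Also, a test might distinguish some parts of the vertex set $[n]$ from others, and then links of a random pair would not imitate hyperedges of $\cH$. We deal with this second difficulty first.

\subsection{Relative entropy and pinning}
Under the \emph{null law}, positions are independent and uniform, and hyperedges have the independent Poisson multiplicities that define $\cH$. If $X$ is a collection of positions and multiplicities, let $\KL(X\mid Y)$ be the expected relative entropy of $\Law(X\mid Y)$ with respect to the null law. We use the standard identities
\[
\KL(X,X'\mid Y)=\KL(X\mid Y)+\KL(X'\mid X,Y),\qquad\KL(X\mid Y)=\KL(X)+I(X;Y),
\]
the fact that further conditioning increases $\KL$, and the variational inequality
\begin{equation}\label{eq:DV}
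\KL(X\mid Y)\ge\Ex\,\tau(X,Y)-\Ex\log\Ex_{\rm null}\,e^{\tau(\cdot,Y)}
\end{equation}
for bounded $\tau$. We also use Marton's inequality~\cite{Mar}: a law with relative entropy $\kappa$ with respect to a product measure on $j$ coordinates can be coupled with that measure so that on average at most $\sqrt{j\kappa/2}$ coordinates differ.

Let $u\in\Sigma^N$ be a random labelling, let $X$ be any discrete data, and fix $\theta>0$. Independently of $(u,X)$, choose $J$ uniformly from $[\theta N]$ and choose uniformly random sites $V_1,\dots,V_J$. We call $P=(V_i,u_{V_i})_{i\le J}$ the \emph{pins}, and write
\[
\mu_w=\Law(u_w\mid X,P).
\]
The following form of the pinning lemma~\cite{Mon,CKPZ} says that these marginals are insensitive to a small amount of further information.

\begin{lemma}\label{lem:pin}
Let $Y$ be any random variable for which $I(Y;u\mid X,P)/N$ is negligible. Then
\[
\Ex\,\frac1N\sum_w\big\|\Law(u_w\mid X,P,Y)-\mu_w\big\|_1
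\]
is negligible. Consequently, if $y_w\in[-1,1]$ are determined by $(X,P,Y)$ and $a\in\Sigma$, then
\begin{equation}\label{eq:pin}
\Ex\,\Big|\frac1N\sum_wy_w\big(\one[u_w=a]-\mu_w(a)\big)\Big|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $I(Y;u\mid X,P)\le\eta N$, where $\eta=n^{-a'}\ge1/N$. Let $V$ be a new random site and let $P_j'$ consist of $j$ new pins, all with locations independent of everything else. Put $s=\sqrt\eta N$. By the chain rule,
\[
\sum_{j<s}I(Y;u_V\mid X,P,P_j',V)=I(Y;P_s'\mid X,P)\le\eta N,
\]
so the term for some $j<s$ is at most $\sqrt\eta$. The conditional entropy of $u_V$ given $X$, $V$ and $i$ pins is a non-increasing function of $i$ with values in $[0,\log|\Sigma|]$. Since $J$ is uniform, it follows that $I(P_j';u_V\mid X,P,V)\le j\log|\Sigma|/\theta N$. Adding the two bounds gives $I(Y;u_V\mid X,P,V)=O(\sqrt\eta)$, and Pinsker's inequality gives the first statement. For~\eqref{eq:pin}, add the sign of the sum to $Y$ and condition on $(X,P,Y)$.
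\end{proof}

\subsection{Tame labellings}
Everything we construct will be a function of two independent sources of randomness. The first, $\omega$, consists of $(\cH,\sigma)$, the numbers and locations of all pins, and some random permutations of sites. The second, $R$, has $O(N)$ independent coordinates, each an infinite sequence of independent uniform pairs and uniform reals in $[0,1]$. We perform a bounded number of operations, and each uses a fresh coordinate for each site. Permutations of $[n]$ act on the pairs in $R$.

We consider vectors indexed by sites whose entries are labels, positions, real weights or probability vectors. Distances between labels or positions are discrete, and the others are measured in $\ell^1$.

\begin{defn}
Such a vector $x=x(\omega,R)$ is \emph{tame} if the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item Applying a permutation of $[n]$ to $R$ applies it to the entries of $x$ if these are positions, and leaves them unchanged otherwise.
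\item Suppose that $(\omega,R')$ has the same law as $(\omega,R)$, and that the expected proportion of coordinates in which $R$ and $R'$ differ is negligible. Then the expected average distance between the entries of $x(\omega,R)$ and $x(\omega,R')$ is negligible.
\end{enumerate}
\end{defn}

The coupling in $(ii)$ is arbitrary. The definition is modelled on the blowing-up property in ergodic theory, see~\cite{Shi}. Any labelling determined by $\omega$, such as $\sigma$, is tame.

Suppose that a set $A$ of sites has been placed, that $u$ is a labelling, and that $f$ is a function of a label and a multiset of types with $|f|\le M$. To \emph{place a site $v$ using $(u,f)$}, run through the pairs $e$ in a fresh coordinate of $R$, and accept $e$ with probability $\exp\big(f(u_v,u(\ell(e)))-M\big)$, where links are taken in $A$. The first pair accepted is $\xi_v$. Its density with respect to the uniform distribution is
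\begin{equation}\label{eq:L}
L_v(e)=\frac{\exp f(u_v,u(\ell(e)))}{\int\exp f(u_v,u(\ell(\cdot)))}\in[e^{-2M},e^{2M}].
\end{equation}
The pairs examined in the whole construction, taken in order, form an initial segment of a sequence of independent uniform pairs. Its length is $O(N)$ except with negligible probability. So all our positions come from a pool, and Proposition~\ref{prop:poisson} applies to them.

\begin{lemma}\label{lem:tame}
Let $u$ be a tame labelling.
\begin{enumerate}[label=$(\alph*)$]
\item If $X$ consists of a function of $\omega$ together with tame positions, then $(\mu_w)$ is tame.
\item Drawing a bounded number of samples from each entry of a tame vector of distributions on a fixed finite set gives a tame labelling.
\item If $\xi_A$ is tame, then placing a set of sites using $(u,f)$ gives tame positions.
\end{enumerate}
\end{lemma}

\begin{proof}
Property $(i)$ is clear in $(b)$ and $(c)$. In $(a)$ it holds because the law of $(u,X,P)$ is invariant under permutations of $[n]$. For $(ii)$, fix a coupling and use primes for the second run.

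$(a)$ Let $Y$ list the sites at which the labels or positions of the two runs differ, with both values. Its entropy is $O(\log n)$ per listed site, so $\Ent(Y)/N$ is negligible. The triples $(X,P,Y)$ and $(X',P',Y)$ generate the same $\sigma$-algebra. By Lemma~\ref{lem:pin}, applied to each run, the conditional laws of $u_w$ and $u_w'$ given this $\sigma$-algebra are on average negligibly far from $\mu_w$ and $\mu_w'$. They are also negligibly far from each other on average, since $u$ is tame.

$(b)$ Sample by comparing fresh uniform reals with the distribution function. Suppose that at some site the two distributions are within $\eta$ and the reals agree. Then the samples differ only if a real lies within $\eta$ of a value of the first distribution function, which has probability $O(\eta)$. Take $\eta$ to be the square root of the expected average distance.

$(c)$ Let $S$ be the set of sites whose label, earlier position or fresh coordinate differs between the runs. Suppose that $v\notin S$ receives two different positions, and consider the first pair on which the two runs make different decisions for $v$. This pair is examined in both runs, and in one of them it has a link meeting $S$. So $v$ can be charged to a copy in the pool of that run which contains a site of $S$. By Lemma~\ref{lem:ext}, for any $a>0$ there are $O(n^a|S|)$ such copies, except with negligible probability. Take $a$ small.
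\end{proof}

The point of tameness is that it rules out any dependence on a partition of $[n]$.

\begin{lemma}\label{lem:reg}
If positions $\xi_A$ and weights $y\in[0,1]^A$ are tame, then the constant $\frac1N\sum_wy_w$ is a model of $g_y$.
\end{lemma}

\begin{proof}
Let $Y=(S,T)$ attain the cut norm of the difference. Since $\Ent(Y)\le2n$, the law of $R$ given $(\omega,Y)$ has expected relative entropy at most $2n$ with respect to its product law. By Marton's inequality there is an $R'$, independent of $(\omega,Y)$ and distributed as $R$, that differs from $R$ in $O(\sqrt{nN})$ coordinates on average. This is a negligible proportion. By tameness, the discrepancy on $S\times T$ changes by $o(1)$ in expectation when we pass from $R$ to $R'$.

Given $\omega$, the second run is independent of $(S,T)$ and its law is invariant under permutations of $[n]$. We may therefore replace $(S,T)$ by its image under a uniformly random permutation. For a fixed weighted graph, the discrepancy on this random cut has mean $o(1)$ and variance $O(1/n+D/N)$, where $D$ is the maximum degree. With high probability $D=o(N)$, since the positions come from a pool.
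\end{proof}

The same conclusion holds for samples from the observer's conditional distribution, even though these are not tame.

\begin{lemma}\label{lem:rep}
In the setting of Lemma~\ref{lem:tame}$(a)$, suppose that $X$ includes $\xi_A$. Let $u^1,\dots,u^j$ be independent samples from $\Law(u\mid X,P)$. For each $\mathbf a\in\Sigma^j$, let $A_{\mathbf a}$ be the set of $w\in A$ with $(u^1_w,\dots,u^j_w)=\mathbf a$. Then the constant $\frac1N\sum_{w\in A}\prod_i\mu_w(a_i)$ is a model of $g_{A_{\mathbf a}}$.
\end{lemma}

\begin{proof}
In the weights $\prod_i\one[u^i_w=a_i]$, replace the indicators by $\mu_w(a_i)$ one at a time. To bound the cut norm of the $i$th change, apply~\eqref{eq:pin} to $u^i$, with $Y$ consisting of the other samples and a cut attaining this norm. This is allowed because $I(Y;u^i\mid X,P)\le2n$. The final weights $\prod_i\mu_w(a_i)$ are tame, so Lemma~\ref{lem:reg} applies to them.
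\end{proof}

\subsection{Placing one batch}
A \emph{state} consists of a deterministic set $A$ of placed sites and data $\cD$, namely tame positions $\xi_A$ and the hyperedges of $\cH$ not contained in $A$. We require the law of $(\sigma,\cD)$ to be invariant under permutations of the unplaced sites. The \emph{list} $\ell_v$ of an unplaced site $v$ is the multiset of $(k-1)$-sets in $A$ that form a hyperedge with $v$. Let $\Q$ be the null law of a list. For a set $B$ of unplaced sites, let $\cD_B$ denote $\cD$ with the lists of $B$ erased.

To \emph{place the batch $B$} is to give positions $\xi_B$ to its sites, discard the hyperedges contained in $A\cup B$, and rename the remaining sites by a uniformly random permutation taken from $\omega$. This gives a new state with data $\cD'$; we still call the renamed set $\sigma$. Discarding and renaming do not increase relative entropy, so
\begin{equation}\label{eq:discard}
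\KL(\cD')\le\KL(\cD_B,\xi_B)\qquad\text{and}\qquad\KL(\cD'\mid\sigma)\le\KL(\cD_B,\xi_B\mid\sigma).
\end{equation}
A site $v\in B\cap\sigma$ is \emph{spoiled} if $\xi_v$ has a link contained in $A\cap\sigma$.

\begin{prop}\label{prop:step}
For each $\eps\in(0,1)$ there is an $M_0$, and then for each $\delta>0$ a $\delta'>0$, with the following property. Given a sequence of states with at least $\delta N$ unplaced sites, on some subsequence we can place a batch of size $b\in[\delta'N,\delta N]$, using densities at most $e^{2M_0}$, so that one of the following holds.
\begin{enumerate}[label=$(\alph*)$]
\item $\KL(\cD')\le\KL(\cD)+6\eps b$ and $\KL(\cD'\mid\sigma)\le\KL(\cD\mid\sigma)+2\eps b$, and the expected number of spoiled sites in the batch is at most $2\eps b$.
\item $\KL(\cD')\le\KL(\cD)$ and $\KL(\cD'\mid\sigma)\le\KL(\cD\mid\sigma)-b/\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
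A \emph{candidate} $(B,u,f,M)$ consists of a set $B$ of unplaced sites, a labelling $u\in\Sigma^N$, and a function $f$ as in~\eqref{eq:L} with $|f|\le M$. Here $\Sigma$, $f$ and $M$ do not depend on $n$. We require that:
\begin{itemize}
\item $u$ is tame, and $u_w$ determines whether $w\in\sigma$;
\item $u$ is a function of $(\sigma,\cD_B)$ and of randomness independent of $(\sigma,\cD)$;
\item the law of $(\sigma,\cD,u)$ is invariant under permutations of $B$.
\end{itemize}
Write $b=|B|$, and put
\[
m=\frac1N\sum_{w\in A}\delta_{u_w},\qquad z(a,m)=\Q_m\,e^{f(a,\cdot)} .
\]
Note that $z(a,m)$ is Lipschitz in $m$. For a bounded function $\tau$ of a label and a multiset of types, and any $v\in B$, define
\[
\Ex^\circ\tau=\Ex\,\tau(u_v,u(\ell_v))\qquad\text{and}\qquad
\Ex^*\tau=\Ex\,\frac{\Q_m\big[e^{f(u_v,\cdot)}\tau(u_v,\cdot)\big]}{z(u_v,m)} .
\]
The first describes the true list of $v$. The second describes the links that $v$ would receive: if $v$ is placed using $(u,f)$, then Lemma~\ref{lem:reg} and Proposition~\ref{prop:poisson} give
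\begin{equation}\label{eq:star}
\Ex\,\tau\big(u_v,u(\ell(\xi_v))\big)=\Ex^*\tau+o(1),
\end{equation}
and show that the denominator in~\eqref{eq:L} is $z(u_v,m)+o(1)$ in probability.

The \emph{value} of the candidate is $\Phi=\Ex^\circ f-\Ex\log z(u_v,m)$. The labels of a list with law $\Q$ have law within $o(1)$ of $\Q_m$. So~\eqref{eq:DV} and the second requirement give $\KL(\ell_v\mid\sigma,\cD_B)\ge\Phi-o(1)$. By the chain rule,
\begin{equation}\label{eq:value}
\KL(\cD\mid\sigma)\ge\KL(\cD_B\mid\sigma)+(\Phi-o(1))\,b .
\end{equation}

\medskip\noindent\emph{Improving a candidate.}
Call $\tau$ a \emph{witness} if $|\tau|\le2M$ and $\Ex^*\tau>\Ex^\circ\tau+\eps$. Given a witness, replace $f$ by $f-\eta\tau$, where $\eta=\eps/4M^2$, and replace $M$ by $M'=M+\eps/2M$. By Hoeffding's lemma the value increases by at least
\[
\eta(\Ex^*\tau-\Ex^\circ\tau)-2\eta^2M^2\ge\frac{\eps^2}{8M^2}\ge\frac\eps4\log\frac{M'}M .
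\]
We start with any $B$ of size $\delta N$, and with $u=\sigma$, $f=0$ and $M=1$. We shall therefore always have $\Phi\ge\frac\eps4\log M$. Each improvement increases $M^2$ by at least $\eps$. So after a number of improvements depending only on $\eps$, we reach a value $M_0$ of $M$ with $\frac\eps4\log M_0>2/\eps$. If this happens, place the current $B$ uniformly at random. Then $(b)$ holds by~\eqref{eq:discard} and~\eqref{eq:value}.

We next describe three places to look for a witness. The third refines the labelling and shrinks $B$ by a factor $\eps/2M_0$, without changing the value. Thus $b\ge\delta'N$ throughout. At each round we pass to a subsequence on which the outcome of the search does not depend on $n$. It will remain to prove $(a)$ when no witness is found.

\medskip\noindent\emph{Three tests.}
The first test is the indicator that $v\in\sigma$ and some link is contained in $\sigma$. The second is $f$ itself.

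For the third, number the sites of $B$ as $1,\dots,b$, and put $s=\lceil\eps b/2M_0\rceil$. Generate trial positions $\xi_1,\dots,\xi_b$ using $(u,f)$. Take pins $P$ for $u$ with $\theta>0$ fixed so that $\theta N\log|\Sigma|\le\eps b$. For $0\le i\le b-s$, let
\[
X_i=(\cD_B,\ \ell_1,\dots,\ell_i,\ \xi_{i+s+1},\dots,\xi_b)\qquad\text{and}\qquad W_i=\{i+1,\dots,i+s\}.
\]
So $X_i$ contains neither a list nor a position for the sites of $W_i$. Put $\mu_w=\Law(u_w\mid X_i,P)$ and $\bar\mu=\frac1N\sum_{w\in A}\mu_w$. For $v\in W_i$ and a list $\ell$, define
\begin{equation}\label{eq:pi}
\pi_v(\ell)=\sum_{a\in\Sigma}\frac{\mu_v(a)}{z(a,\bar\mu)}\ \Ex_\mu\,e^{f(a,\cdot)} ,
\end{equation}
where $\Ex_\mu$ gives each occurrence of a site $w$ in $\ell$ an independent label with law $\mu_w$.

Let $q$ be a large constant. For each site $w$, let $\hat\mu_w$ and $\hat m_w$ be the empirical measures of $q$ independent samples from $\mu_w$ and from $\bar\mu$; for the latter, a dummy symbol carries the missing mass. Set $u_w'=(u_w,\hat\mu_w,\hat m_w)$. By Lemma~\ref{lem:tame}, $(W_i,u',f,M)$ is a candidate. Indeed, $u'$ does not use the lists of $W_i$, and treats the sites of $W_i$ symmetrically. By the symmetry of $B$, its value is still $\Phi$. Write $\Ex_i^\circ$ and $\Ex_i^*$ for its two expectations.

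Let $\tau$ be the logarithm of~\eqref{eq:pi} with each $\mu_w$ replaced by $\hat\mu_w$, and $\bar\mu$ by $\hat m_v$. This is a fixed function of the new labels, with $|\tau|\le2M$. The third test asks whether $\tau$ is a witness for $(W_i,u',f,M)$ for some $i$.

\begin{claim}
If $q$ is large enough, then for all large $n$, all $i$ and all $v\in W_i$,
\[
\KL(\ell_v\mid X_i,P)\ge\Ex^\circ_i\tau-\eps\qquad\text{and}\qquad\KL(\xi_v\mid X_i,P)\le\Ex^*_i\tau+\eps .
\]
\end{claim}

\begin{proof}[Proof of claim]
It suffices to treat an arbitrary sequence $i=i(n)$. Lists have bounded expected length under $\Q$, so
\begin{equation}\label{eq:round}
\Ex\,\Q|\tau-\log\pi_v|=O(q^{-1/2}),
\end{equation}
with a constant depending only on $\Sigma$, $M$, $k$ and $d$. Also $\Q\pi_v=1+o(1)$, by the definition of $z$. The function $\tau$ is determined by $(X_i,P)$ and the fresh reals used for sampling. Hence~\eqref{eq:DV} gives the first inequality.

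For the second, we show that both sides are close to $\Ex\,\Q[\pi_v\log\pi_v]$. By~\eqref{eq:pin}, with $Y$ the sampling randomness, the empirical law of $(u_w,\hat\mu_w)$ on $A$ is within $o(1)$ of the one obtained by drawing each $u_w$ from $\mu_w$. In particular $m=\bar\mu+o(1)$. Substitute these approximations into the definition of $\Ex_i^*$, and then average over $u_v$, whose conditional law is $\mu_v$. This gives
\[
\Ex^*_i\tau=\Ex\,\Q[\pi_v\tau]+o(1)=\Ex\,\Q[\pi_v\log\pi_v]+O(q^{-1/2})+o(1).
\]

On the other hand, the conditional density of $\xi_v$ given $(X_i,P)$ is $\rho=\Ex[L_v\mid X_i,P]$, and $\KL(\xi_v\mid X_i,P)=\Ex\int\rho\log\rho$. Fix $j$, and let $L_v^1,\dots,L_v^j$ be the densities~\eqref{eq:L} for independent samples $u^1,\dots,u^j$ from $\Law(u\mid X_i,P)$. Then $\Ex\int\rho^j=\Ex\int L_v^1\cdots L_v^j$. Apply Proposition~\ref{prop:poisson} to the labelling $(u^1,\dots,u^j)$, with the constant models given by Lemma~\ref{lem:rep}. Up to $o(1)$, the denominator of $L_v^t$ is $z(u_v^t,\bar\mu)$. The links of a random pair behave as a list with law $\Q$ in which each site $w$ carries $j$ independent labels with law $\mu_w$. Averaging over $u_v^1,\dots,u_v^j$, we obtain
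\[
\Ex\int\rho^j=\Ex\,\Q[\pi_v^j]+o(1).
\]
Both $\rho$ and $\pi_v$ take values in $[e^{-2M},e^{2M}]$, where $x\log x$ is a uniform limit of polynomials. So $\KL(\xi_v\mid X_i,P)=\Ex\,\Q[\pi_v\log\pi_v]+o(1)$, and the claim follows.
\end{proof}

\noindent\emph{When no witness is found.}
Place $B$ at the positions $\xi_1,\dots,\xi_b$. The first test has $\Ex^\circ$-expectation zero, since $\sigma$ contains no hyperedge. By~\eqref{eq:star}, each site of $B$ is therefore spoiled with probability at most $\eps+o(1)$.

Given $u$ and $\xi_A$, the new positions are independent. By~\eqref{eq:star} and the second test,
\[
\KL(\xi_B\mid\sigma,\cD_B)\le\sum_{v\in B}\Ex\log L_v(\xi_v)=\big(\Ex^*f-\Ex\log z(u_v,m)+o(1)\big)b\le(\Phi+\eps+o(1))b .
\]
With~\eqref{eq:discard} and~\eqref{eq:value}, this gives the bound on $\KL(\cD'\mid\sigma)$.

Finally, put $Y_i=(X_i,\xi_{i+s})$ for $0\le i\le b-s$. Note that $Y_{i+1}=(X_i,\ell_{i+1})$, and use this to define $Y_{b-s+1}$. By the claim and the third test,
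\[
\KL(Y_i\mid P)-\KL(Y_{i+1}\mid P)=\KL(\xi_{i+s}\mid X_i,P)-\KL(\ell_{i+1}\mid X_i,P)\le3\eps .
\]
The data $(\cD_B,\xi_B)$ consist of $Y_0$ and $s-1$ further positions, each of conditional density at most $e^{2M}$. The data $Y_{b-s+1}$ are part of $\cD$, and $I(\cD;P)\le\theta N\log|\Sigma|\le\eps b$. Therefore
\[
\KL(\cD')\le\KL(Y_0\mid P)+2Ms\le\KL(\cD\mid P)+3\eps b+2Ms\le\KL(\cD)+6\eps b .
\]
This proves $(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\eps\in(0,1)$, take $M_0$ from Proposition~\ref{prop:step}, and choose $\delta$ much smaller than $\eps e^{-2kM_0}$. Start with $A=\emptyset$ and $\cD=\cH$, so that $\KL(\cD)=0$ and $\KL(\cD\mid\sigma)\le N\log2$. Apply Proposition~\ref{prop:step} until fewer than $\delta N$ sites remain, and place these uniformly. This takes at most $1/\delta'$ steps. On a subsequence we obtain tame positions $\xi$ for all the sites, with $\KL(\xi)\le6\eps N$.

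Since $\KL(\cD\mid\sigma)$ is never negative, the batches of kind $(b)$ have total size at most $\eps(\log2+2\eps)N\le3\eps N$. Remove from $\sigma$ these batches, the last batch, and all spoiled sites. A copy that remains in $\sigma$ must have two sites in one batch. There are at most $\delta N^k$ sets of $k$ sites with this property. Each is a copy with probability $O(e^{2kM_0}N^{1-k})$, by the bound on the densities. So we can make $\sigma$ independent by removing $O(\eps N)$ sites in expectation, where the constant depends only on $H$ and $c$.

Let $\Theta(\xi)$ be the minimum of $\cut{g_S-\alpha_k(d)}$ over independent sets of sites $S$. By Lemmas~\ref{lem:reg} and~\ref{lem:limit}, the constant $\alpha_k(d)$ is a model of $g_\sigma$. Hence $\Ex\,\Theta(\xi)=O(\eps)$. Changing one position changes $\Theta$ by $O(1/N)$. By Marton's inequality, independent uniform positions $\xi'$ therefore satisfy $\Ex\,\Theta(\xi')=O(\sqrt\eps)$. We may start from any subsequence and take any $\eps$, so $\Ex\,\Theta(\xi')\to0$. This proves the proposition.
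\end{proof}

\section{The upper bound}\label{sec:upper}

We interpolate between the copies of $H$ and the hyperedges of $\cH$. In the usual method the sign of the derivative comes from convexity; here it comes from Sidorenko's inequality. The copies are not independent of one another, and we use Proposition~\ref{prop:poisson} in place of independence.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $N$ sites with independent uniform positions, and fix $\beta>0$. For $\zeta\in[0,1]$, the \emph{constraints} are the hyperedges of an independent $\cH_k(N,(1-\zeta)d)$, together with each copy independently with probability $\zeta$. For $\sigma\in\{0,1\}^N$ write $\sigma_T=\prod_{v\in T}\sigma_v$. Put $\theta=1-e^{-\beta}$ and
\[
Z=\sum_\sigma e^{\beta|\sigma|}\prod_{T\text{ a constraint}}(1-\theta\sigma_T),\qquad F(\zeta)=\Ex\log Z .
\]
Then $\beta^{-1}\log Z$ is within $\beta^{-1}N\log2$ of the size of a largest set containing no constraint. We shall show that
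\begin{equation}\label{eq:goal}
F(1)-F(0)\le\beta\,\frac{dN}k\,\Delta(H)+o(N).
\end{equation}
Letting $\beta\to\infty$ then gives the proposition in expectation. Concentration follows since changing one position changes the optimum by at most one.

Let $\langle\cdot\rangle$ denote the average over independent samples $\sigma^1,\sigma^2,\dots$ from the Gibbs measure, and $\langle\cdot\rangle_{-T}$ the same average when the copy $T$ is not made a constraint. For given $j$, put $\rho_v=\sigma_v^1\cdots\sigma_v^j$, and let $\bar\rho$ be the mean of $\rho$. Expanding the logarithm gives
\[
F'(\zeta)=\sum_{j\ge1}\frac{\theta^j}j\Big(\frac{dN}k\,\Ex\langle\bar\rho^{\,k}\rangle-a_j\Big)+o(N),\qquad\text{where}\quad a_j=\Ex\sum_{\text{copies }T}\langle\rho_T\rangle_{-T}.
\]
We have $a_j=O(N)$ uniformly in $j$ and $\zeta$, and $\sum_j\theta^j/j=\beta$. By dominated convergence,~\eqref{eq:goal} will follow if, for fixed $j$ and $\zeta$, there is a $[0,1]$-valued model $U$ of $g_\rho$ with
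\begin{equation}\label{eq:aj}
a_j=\frac{dN}k\,\Ex\langle t(H,U)\rangle+o(N).
\end{equation}

We choose $U$ so that it does not depend on the last site. Let $S$ consist of the first $N/\log n$ sites, and let $U$ be a symmetric $[0,1]$-valued function closest in cut norm to $\frac N{|S|}g_{\rho\one_S}$. The sites are exchangeable and $|S|\gg n$. So Hoeffding's inequality, a union bound over cuts and Lemma~\ref{lem:model} show that $U$ is a model of $g_\rho$. The same is true in the system with site $N$ removed. We claim that
\begin{equation}\label{eq:cav}
\Ex\sum_{L\in\ell(\xi_N)}\langle\rho_N\rho_L\rangle_{-(L\cup\{N\})}=\Ex\langle\rho_N\lambda^U(\xi_N)\rangle+o(1).
\end{equation}
The left side is $ka_j/N$. By the symmetry of the sites outside $S$, the right side is $\Ex\langle\int g_\rho\lambda^U\rangle+o(1)$, which is $d\,\Ex\langle t(H,U)\rangle+o(1)$ by~\eqref{eq:lambda}. Thus~\eqref{eq:cav} implies~\eqref{eq:aj}.

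To prove~\eqref{eq:cav}, let $\langle\cdot\rangle'$ refer to the system with site $N$ and its constraints removed. This system is independent of $\xi_N$. Let $w(\sigma)=e^\beta\prod_L(1-\theta\sigma_L)$, where $L\cup\{N\}$ runs over the constraints containing $N$. For any function $\phi$ of the samples on $[N-1]$,
\[
\langle\rho_N\phi\rangle=\frac{\langle\phi\,w(\sigma^1)\cdots w(\sigma^j)\rangle'}{(1+\langle w\rangle')^j}.
\]
Approximate $(1+x)^{-j}$ uniformly on $[0,e^\beta]$ by a polynomial, and average over the choice of the constraints containing $N$. Up to an arbitrarily small error, the two sides of~\eqref{eq:cav} become the same linear combination, over $j'\ge j$, of the terms
\[
\Ex\Big\langle V\sum_{L\in\ell(\xi_N)}\rho_L\,\psi\big(\ell(\xi_N)\setminus\{L\}\big)\Big\rangle'\qquad\text{and}\qquad\Ex\big\langle V\,\lambda^U(\xi_N)\,\psi(\ell(\xi_N))\big\rangle'
\]
respectively. Here $V$ is a bounded factor that does not depend on $\xi_N$, and
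\[
\psi(\ell)=\prod_{L\in\ell}\Big(1-\zeta+\zeta\prod_{i\le j'}(1-\theta\sigma^i_L)\Big).
\]
Label the sites by $(\sigma^1,\dots,\sigma^{j'})$, choose models for the labels, and apply Proposition~\ref{prop:poisson}. For a Poisson collection of links,
\[
\Ex\sum_L\rho_L\,\psi(\ell\setminus\{L\})=\Ex\Big[\sum_L\rho_L\Big]\cdot\Ex\,\psi(\ell).
\]
By the last estimate in~\eqref{eq:lambda}, the first factor on the right, as a function of the pair, is within $o(1)$ of $\lambda^U$ in $L^2$. By the second estimate there, cut-norm convergence can be tested against $\lambda^U$. Hence the averages over $\xi_N$ of the two terms differ by $o(1)$ in probability. They also differ by $o(1)$ in expectation, by the moment bounds of Lemma~\ref{lem:ext}. This proves~\eqref{eq:cav}.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

Let $h$ be the binary entropy function. We first prove a first moment bound, valid for every $H$. It is close in spirit to the upper bounds in~\cite{KP,JPPS2}.

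\begin{lemma}\label{lem:first}
For each $\eps>0$, with high probability every independent set of sites $\sigma$ has a symmetric $[0,1]$-valued function $U$ with
\[
\cut{g_\sigma-U}\le\eps\qquad\text{and}\qquad\frac dk\,t(H,U)\le\int h(U)+\eps .
\]
\end{lemma}

\begin{proof}
Let $T$ be large and $\eta$ small. If there are counterexamples, let $\sigma$ be a uniformly random one; otherwise let $\sigma=\emptyset$. Let $U^*$ be a model of $g_\sigma$. Average $U^*$ over the cells of a weakly $\eta$-regular partition~\cite[Chapter~9]{Lov}, and round the values to $\{\eta,2\eta,\dots,1-\eta\}$. This gives a step function $U$ with $\cut{U-U^*}\le2\eta$, chosen from $e^{O(n)}$ possibilities.

Split the sites into $T$ consecutive blocks of equal size, numbered from $0$. For $v$ in block $j$, put $w_v(e,0)=1-U(e)$ and
\[
w_v(e,1)=U(e)\exp\big((j/T)^{k-1}\lambda^U(e)\big)\,\one\big[e\text{ has no link in }\sigma\text{ within earlier blocks}\big].
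\]
Say that a set $\sigma$ is \emph{good} for $U$ if $\int(w_v(\cdot,0)+w_v(\cdot,1))\le1+\eps/4$ for every $v$. For fixed $U$, exposing the sites in order gives
\[
\Ex\sum_{\sigma\text{ good}}\ \prod_vw_v(\xi_v,\sigma_v)\le(1+\eps/4)^N .
\]
So with high probability the product is at most $e^{\eps N/2}$ for every $U$ and every set that is good for $U$.

Our chosen pair $(\xi,\sigma)$ is exchangeable, so its restriction to each block has model $U^*/T$. By Proposition~\ref{prop:poisson} and~\eqref{eq:lambda}, with high probability $\sigma$ is good for $U$ if $\eta$ is small. Since $\sigma$ is independent, none of its factors vanishes. Up to $o(1)$, the functions $U$ and $\lambda^U$ are constant on the cells, so
\[
\frac1N\sum_v\log w_v(\xi_v,\sigma_v)\ge-\int h(U)+\frac dk\,t(H,U)-\frac\eps2
\]
if $T$ is large and $\eta$ is small. Thus with high probability $\sigma$ is not a counterexample.
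\end{proof}

We also need the size of $\alpha_k(d)$ for large $k$. This follows from Frieze's combination of the second moment method with concentration~\cite{Fri}.

\begin{lemma}\label{lem:second}
If $r<1$ is fixed and $d=rk2^k\log2$, then $\alpha_k(d)\ge\frac12r^{-1/k}-o(1/k)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Fix $1\le y<1/r$, and let $x=\frac12y^{1/k}$. In the model with random tuples, let $X$ count independent sets of size $xN$. If $\phi xN$ is the size of the intersection of two random sets of this size, then
\[
\frac{\Ex X^2}{(\Ex X)^2}=\Ex\exp\big(ry\,\phi^kN\log2\big).
\]
Choose $\eta>0$ small, depending on $ry<1$. For large $k$ the event $\phi\ge1-\eta$ has probability at most $2^{-ryN}$, since the rate of this event tends to $\log2$ as $\eta\to0$ and $x\to\frac12$. So the ratio is at most $1+\exp((1-\eta)^kN)$. Hence $\alpha(\cH)\ge xN$ with probability at least $\exp(-(1-\eta)^kN-o(N))$. By vertex exposure, $\alpha(\cH)$ exceeds its mean by $tN$ with probability at most $e^{-2t^2N}$. Therefore $\alpha_k(d)\ge x-(1-\eta)^{k/2}$. Now let $y\to1/r$.
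\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For $r<1$, Theorem~\ref{thm:all} and Lemma~\ref{lem:second} give $\delta_\chi(C_k,p)\ge\delta_{k,r}-o(1/k)$. For $r>1$ we use~\cite[Proposition~4.5]{ABGKM}, which states that $\delta_\chi(C_k,p)\ge\frac12$ whenever $k\ge5$ is odd and $(\log n)^2/n\le p\ll n^{-(k-4)/(k-3)}$. Subgraphs with the stated number of edges are supplied by Theorem~\ref{thm:all} in the first case and by a balanced cut in the second.

Now let $G$ be a $C_k$-free subgraph, and take $U$ from Lemma~\ref{lem:first}, with an error that is tiny in terms of $k$. Put $x=\int U$ and $s^2=\int(2U-1)^2$. The largest eigenvalue of $U$ is at least $x$, so the squares of the others sum to at most $\int U^2-x^2\le s^2/4$. Hence
\begin{equation}\label{eq:spec}
t(C_k,U)\ge x^k-(s/2)^k .
\end{equation}
The function $z\mapsto h\big(\frac{1-\sqrt z}2\big)=\log2-\sum_{j\ge1}\frac{z^j}{2j(2j-1)}$ is concave, so $\int h(U)\le h\big(\frac{1-s}2\big)$. From now on $o(1)$ refers to $k\to\infty$. Lemma~\ref{lem:first} gives
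\begin{equation}\label{eq:xs}
(2x)^k\le s^k+\frac{h((1-s)/2)}{r\log2}+o(1).
\end{equation}
Consider any sequence of such graphs, with $k\to\infty$ and $s\to s_0$. If $s_0=1$, the right side is at most $1+o(1)$. If $s_0<1$, it tends to $h(\frac{1-s_0}2)/(r\log2)\le1/r$. Thus $x\le\delta_{k,r}+o(1/k)$, which proves the upper bound on $\delta_\chi(C_k,p)$.

For the structural statements it suffices to consider sequences with $x\ge\delta_{k,r}-o(1/k)$. If $r<1$, then~\eqref{eq:xs} forces $s_0=0$. So $U$ tends to $\frac12$ in $L^2$, which gives $(a)$.

If $r>1$, then~\eqref{eq:xs} forces $s_0=1$. So $\int h(U)\to0$, and $2^kt(C_k,U)\to0$ by Lemma~\ref{lem:first}. Let $-\lambda$ be the least eigenvalue of $U$. Since $(2x)^k\ge1-o(1)$ and the squares of the negative eigenvalues sum to at most $\frac14$, we get $(2\lambda)^{k-2}\ge1-o(1)$. Thus $\lambda\to\frac12$. A corresponding eigenfunction $\phi$ with $\|\phi\|_2=1$ satisfies
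\[
\lambda\le2\|\phi_+\|_1\|\phi_-\|_1\le\tfrac12\|\phi\|_1^2 .
\]
So $\|\phi\|_1\to1$, and $\phi$ is within $o(1)$ of its sign in $L^2$. For the bipartition given by this sign, the mass of $U$ across the cut exceeds the mass inside by $\frac12-o(1)$. The total mass is $\frac12+o(1)$, so the mass inside is $o(1)$. This gives $(b)$.
\end{proof}

\section{Open problems}\label{sec:open}

The main remaining task is to find the value for non-bipartite $H$. The extremal graph can then make use of a partition of the vertex set, and we expect this to be its only advantage over $\cH_k(N,d)$. For $j\ge v(H)$, give each of $N$ vertices a uniformly random edge of $K_j$ as its type. Let $\cH^{(j)}$ contain each $k$-set whose types form a copy of $H$ independently, with the probability that makes the average degree $d$.

\begin{conj}
For every strictly $2$-balanced graph $H$ containing a cycle and every $c>0$, the ratio $\ex(G(n,p),H)/N$ converges in probability to
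\[
\lim_{j\to\infty}\lim_{N\to\infty}\Ex[\alpha(\cH^{(j)})]/N .
\]
\end{conj}

One might try to prove the upper bound by running the argument of Section~\ref{sec:lower} backwards. The obstacle is that an optimal subgraph of $G(n,p)$ need not be a tame function of the positions, so we cannot exclude the appearance of ever finer partitions of $[n]$.

Theorem~\ref{thm:odd} describes the transition only for long cycles. The triangle seems the most natural case to consider next.

\begin{prob}
Is there a $c^*$ such that $\delta_\chi(K_3,c/\sqrt n)=\alpha_3(c^2)$ exactly when $c\le c^*$? If so, does the structure of the extremal graph change discontinuously at $c^*$?
\end{prob}

Finally, we have assumed throughout that $H$ is strictly $2$-balanced. Otherwise the links of a random pair can overlap or cluster, and it is not clear which random hypergraph should take the place of $\cH_k(N,d)$.

\begin{thebibliography}{99}

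\bibitem{ABGKM13} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris, \emph{The chromatic thresholds of graphs}, Adv. Math. \textbf{235} (2013), 261--295.

\bibitem{ABGKM} P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa and R.~Morris, \emph{Chromatic thresholds in sparse random graphs}, Random Structures Algorithms \textbf{51} (2017), 215--236; arXiv:1508.03875.

\bibitem{BGT} M.~Bayati, D.~Gamarnik and P.~Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. \textbf{41} (2013), 4080--4115.

\bibitem{BDZ} P.~Bennett, A.~Dudek and S.~Zerbib, \emph{Large triangle packings and Tuza's conjecture in sparse random graphs}, Combin. Probab. Comput. \textbf{29} (2020), 757--779.

\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a, \emph{Information-theoretic thresholds from the cavity method}, Adv. Math. \textbf{333} (2018), 694--795.

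\bibitem{CG} D.~Conlon and W.~T.~Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. \textbf{184} (2016), 367--454.

\bibitem{CGSS} D.~Conlon, W.~T.~Gowers, W.~Samotij and M.~Schacht, \emph{On the K\L R conjecture in random graphs}, Israel J. Math. \textbf{203} (2014), 535--580.

\bibitem{FL} S.~Franz and M.~Leone, \emph{Replica bounds for optimization problems and diluted spin systems}, J. Stat. Phys. \textbf{111} (2003), 535--564.

\bibitem{Fri} A.~M.~Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

\bibitem{Gow} W.~T.~Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{GT} F.~Guerra and F.~L.~Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. \textbf{230} (2002), 71--79.

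\bibitem{JPPS1} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, \emph{Lower tails for triangles inside the critical window}, arXiv:2411.18563.

\bibitem{JPPS2} M.~Jenssen, W.~Perkins, A.~Potukuchi and M.~Simkin, \emph{The replica symmetric solution for hypergraph independent sets in the critical regime}, arXiv:2610.10433.

\bibitem{KaP} J.~Kahn and J.~Park, \emph{Tuza's conjecture for random graphs}, Random Structures Algorithms \textbf{61} (2022), 235--249.

\bibitem{KKS} Y.~Kohayakawa, B.~Kreuter and A.~Steger, \emph{An extremal problem for random graphs and the number of graphs with large even-girth}, Combinatorica \textbf{18} (1998), 101--120.

\bibitem{KZ} F.~Krzakala and L.~Zdeborov\'a, \emph{Hiding quiet solutions in random constraint satisfaction problems}, Phys. Rev. Lett. \textbf{102} (2009), 238701.

\bibitem{KP} M.~Kwan and H.~T.~Pham, \emph{Nonlinear lower-tail large deviations at criticality}, arXiv:2610.10233.

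\bibitem{Lov} L.~Lov\'asz, \emph{Large networks and graph limits}, Amer. Math. Soc., 2012.

\bibitem{Mar} K.~Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{Mon} A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. \textbf{19} (2008), 385--403.

\bibitem{RTTV} O.~Reingold, L.~Trevisan, M.~Tulsiani and S.~Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE FOCS (2008), 76--85.

\bibitem{Sch} M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. \textbf{184} (2016), 333--365.

\bibitem{Shi} P.~C.~Shields, \emph{The ergodic theory of discrete sample paths}, Amer. Math. Soc., 1996.

\bibitem{Sid} A.~Sidorenko, \emph{A correlation inequality for bipartite graphs}, Graphs Combin. \textbf{9} (1993), 201--204.

\bibitem{TTV} L.~Trevisan, M.~Tulsiani and S.~Vadhan, \emph{Regularity, boosting, and efficiently simulating every high-entropy distribution}, Proc. 24th IEEE Conference on Computational Complexity (2009), 126--136.

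\end{thebibliography}

\end{document}
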